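# Cycles in bipartite graphs with one-sided minimum degree: all connectivities and Jackson's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a bipartite graph with parts $X,Y$ in which every vertex of $X$ has degree at least $\delta$. We prove that if $G$ is $k$-connected with $k\ge2$, $|X|\le\delta$ and $|Y|<(k+1)(\delta-k)+k$, then some cycle covers $X$. We also determine the extremal graphs. This answers both parts of a question of Kostochka, Lavrov, Luo and Zirlin. We then prove the remaining case, $|X|>\delta$, of Jackson's 1981 conjecture on 2-connected bipartite graphs, in a stronger form that covers every circumference below $2\delta$.

## 1. Introduction

Let $\mathcal G(n,m,\delta)$ be the class of bipartite graphs with parts $X,Y$ such that $|X|=n\ge2$, $|Y|=m$, and every vertex of $X$ has degree at least $\delta$.

The following graphs are the natural obstructions to long cycles. For $\delta>k$, let $G_k(n_1,\dots,n_q;\delta)$ be the union of complete bipartite graphs $K_{n_i,\delta}$, with the sides of size $n_i$ in $X$, which share a set of $k$ vertices of $Y$ and are otherwise disjoint. Here $m=q(\delta-k)+k$. The graph is $k$-connected when all $n_i\ge k$, and a cycle meets at most $k$ of the $q$ classes of $X$.

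### Previous results

For $n\le\delta$, a graph in $\mathcal G(n,m,\delta)$ was known to have a cycle covering $X$ in each of these cases:

- $m\le2\delta-2$ (Jackson [4]);
- it is 2-connected and $m\le3\delta-5$ (Kostochka, Luo and Zirlin [7]);
- it is 3-connected and $m\le4\delta-10$ (Kostochka, Lavrov, Luo and Zirlin [5]).

The authors of [5] asked whether $k$-connectivity and $m<(k+1)(\delta-k)+k$ suffice for every $k\ge4$. They also asked whether the graphs $G_k(n_1,\dots,n_{k+1};\delta)$ are the only extremal examples for $k\ge3$.

The result of [7] is the first half of a conjecture of Jackson [4]. The second half, as stated in [5, 7], is the following. It appears as open in [5] and is still treated as a conjecture in recent work of Li and Luo [8].

**Jackson's conjecture.** *Let $n\ge\delta\ge3$. Put $\alpha=1$ if $\delta$ is even and $\alpha=0$ otherwise. If $G\in\mathcal G(n,m,\delta)$ is 2-connected and*
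$$m\le\left\lfloor\frac{2(n-\alpha)}{\delta-1-\alpha}\right\rfloor(\delta-2)+1,$$
*then $G$ has a cycle of length at least $2\delta$.*

The closest previous result is due to Kostochka and Luo [6]. If $G$ is 2-connected with circumference at most $2L$, where $L\ge3$, $n>L$ and $\delta\ge L+2$, then
$$n\le\frac{L+1}{2\delta-L+1}(m-1).$$
They left open whether this is sharp. Jackson's conjecture concerns the excluded case $\delta=L+1$.

### New results

**Theorem 1.** *Let $k\ge2$ and $\delta\ge n$. If $G\in\mathcal G(n,m,\delta)$ is $k$-connected and has no cycle covering $X$, then*
$$m\ge(k+1)(\delta-k)+k.$$
*Equality holds if and only if $G=G_k(n_1,\dots,n_{k+1};\delta)$ with all $n_i\ge k$.*

Thus both questions of [5] have affirmative answers. The bound is attained exactly when $n\ge k(k+1)$.

**Theorem 2.** *Let $L=2h+\alpha$ with $h\ge1$ and $\alpha\in\{0,1\}$, and let $n,\delta>L$. If $G\in\mathcal G(n,m,\delta)$ is 2-connected and has circumference at most $2L$, then*
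$$m\ge\frac{n-\alpha}{h}(\delta-2)+2.$$
*In particular, taking $L=\delta-1$, Jackson's conjecture is true.*

When $h\ge2$ and $h$ divides $n-\alpha$, equality is attained by $G_2(h+\alpha,h,\dots,h;\delta)$. So Theorem 2 also replaces the Kostochka–Luo bound by one that is sharp for infinitely many $n$, for all $\delta>L\ge4$. We do not determine the exact minimum of $m$ for all the other values of $n$.

Call a hypergraph $k$-connected if its incidence graph is. Applied to incidence graphs, the theorems give the following.

- A $k$-connected hypergraph ($k\ge 2$) with $n$ vertices, $m$ edges and minimum degree at least $\max\{n,\frac{m+k^2+1}{k+1}\}$ has a Hamiltonian Berge cycle.
- Suppose a 2-connected multihypergraph on $N$ vertices has all edges of size at least $r>L$ and no Berge cycle longer than $L$. Then it has at most $\max\{L,\ \alpha+h\frac{N-2}{r-2}\}$ edges.

### Methods and conventions

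Both proofs use Theorem 3 below, which holds in arbitrary graphs. It builds on the successor argument of Chvátal and Erdős [1] and the classical crossing-chord argument. It is close in spirit to Ota's degree-sum theorem for cycles through prescribed vertices [9], which has a similar quadratic term. Ota compares degree sums with the order of the whole graph, whereas we need to compare them with the size of a neighbourhood union. Lemma 4 adapts the inductive approach to the Erdős–Gallai theorem on paths with prescribed ends [3].

Graphs are finite and simple, and $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$. A vertex set is *cyclable* if some cycle contains it. Cycles are oriented, and $C(u,v)$ is the open arc from $u$ to $v$. An *ear* of $C$ is a path with distinct ends on $C$ and interior disjoint from $C$.

For $x\notin U$, a *fan* from $x$ to $U$ is a family of $x$–$U$ paths, disjoint apart from $x$, each meeting $U$ only in its last vertex. By Menger's theorem, its maximum size is the minimum size of a set that avoids $x$ and meets every $x$–$U$ path. We also use Dirac's theorem [2] that any $k$ vertices of a $k$-connected graph, $k\ge2$, are cyclable.

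## 2. Minimal non-cyclable sets

For an independent set $S$, define its *overlap* by
$$\omega(S)=\sum_{x\in S}d(x)-|N(S)|=\sum_{y\in N(S)}\bigl(|N(y)\cap S|-1\bigr).$$

**Theorem 3.** *Let $G$ be a $k$-connected graph, $k\ge2$. Let $T$ be an independent set that is not cyclable, but whose proper subsets all are. Then there are $t\ge k$ and a $(t+1)$-set $W=\{x_0,\dots,x_t\}\subseteq T$ with the following properties.*

*(a) There is a fan of size $t$ from $x_0$ to a cycle containing $T-x_0$. Each open arc between consecutive ends of the fan contains a vertex of $T$.*

*(b) At most $t$ neighbours of $x_0$ have another neighbour in $W$.*

*(c) $\omega(S)\le t(|S|-1)$ for every nonempty $S\subseteq W$.*

*(d) If $\omega(W)=t^2$, then there is a set $B$ of $t$ vertices, each adjacent to all of $W$, such that the vertices of $W$ lie in distinct components of $G-B$.*

**Proof.** For $x\in T$, let $\varphi(x)$ be the largest size of a fan from $x$ to $T-x$. Dirac's theorem gives $|T|\ge k+1$, so $\varphi(x)\ge k$. Choose $x_0\in T$ with $t=\varphi(x_0)$ **maximum**. Let $C$ be a cycle containing $T-x_0$. It avoids $x_0$.

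Choose a fan from $x_0$ to $C$ with as many paths as possible and, subject to that, as few vertices as possible. It has at least $t$ paths, since a fan to $T-x_0$ can be truncated at $C$. Call its paths $P_1,P_2,\dots$, with ends $u_1,u_2,\dots$ in cyclic order.

Each arc $C(u_i,u_{i+1})$ contains a vertex of $T$, since otherwise replacing it by $P_i\cup P_{i+1}$ gives a cycle containing $T$. Let $x_i$ be the first such vertex. Extend $P_i$ along $C$ to $x_i$ whenever $u_i\notin T$. This gives a fan to $T-x_0$, so there are exactly $t$ paths. This defines $W$ and proves (a).

For distinct $i,j\ge1$, let $\Pi_{ij}$ be the following path. It runs forward on $C$ from $x_i$ to $u_j$, then along $P_j\cup P_i$ to $u_i$, then backward on $C$ to $x_j$. It contains $T$ and avoids $C(u_j,x_j)$. A neighbour of $x_i$ in that arc would close it into a cycle, so
$$N(x_i)\cap C(u_j,x_j)=\varnothing\qquad(i\ne j).\tag{1}$$

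*Neighbours outside $C$.* Let $i\ge1$, and suppose $y\in N(x_i)\setminus V(C)$ lies on the fan or is adjacent to $x_0$. Then $y\in P_i$. Otherwise $P_i$ extends through $x_0$ and $y$ to an ear from $u_i$ to $x_i$, which can replace $C(u_i,x_i)$.

It follows that, for distinct $i,j\ge1$, the vertices $x_i,x_j$ have no common neighbour outside $C$. Such a vertex could not lie on the fan, and so would close $\Pi_{ij}$ into a cycle.

Every neighbour of $x_0$ on $C$ is an end of the fan, since the fan is largest. Hence every common neighbour of $x_0$ and some $x_i$ lies on the fan. As the fan has the fewest vertices, $x_0$ has just one neighbour on each $P_j$. This proves (b).

*Neighbours on $C$.* Call the components of $C-T$ *gaps*. Give a vertex of $C$ the *label* $i\in\{1,\dots,t\}$ if it is adjacent to $x_i$. A vertex may have several labels. Since $T$ is independent, all labelled vertices lie in gaps.

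Fix a gap $Q$. Order the labels according to the order in which $x_1,\dots,x_t$ are met when going forward from $Q$. We claim that if $v$ precedes $v'$ in $Q$, then every label of $v$ is at least every label of $v'$.

Suppose instead that $v$ has label $j$ and $v'$ has label $i$, with $j$ smaller than $i$ in this order. Then $Q\subseteq C(x_i,x_j)$. By (1), both $v$ and $v'$ lie on the initial segment of $\Pi_{ij}$ from $x_i$ to $u_j$. Delete the part of $\Pi_{ij}$ between $v$ and $v'$, and add the edges $vx_j$ and $v'x_i$. The result is a cycle containing $T$, a contradiction.

Now fix a nonempty $I\subseteq\{1,\dots,t\}$ and consider only labels in $I$. Discard the smallest label at each labelled vertex of $Q$. By the claim, the remaining labels in $Q$ are all distinct, and none is the smallest label occurring in $Q$. So if $r\ge1$ labels of $I$ occur in $Q$, then $Q$ contributes at most $r-1$ to the overlap of $\{x_i:i\in I\}$. Therefore
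$$\omega(\{x_i:i\in I\})\le\sum_{i\in I}g_i-\gamma_I,\tag{2}$$
where $g_i$ is the number of gaps containing label $i$, and $\gamma_I$ is the number of gaps containing some label of $I$.

The key point is that
$$g_i\le\varphi(x_i)\le t.\tag{3}$$
To see this, fix a label $j\ne i$, and let $Q^*$ be the gap immediately before $x_j$. For each gap $Q$ containing label $i$, start a path with an edge from $x_i$ into $Q$, and continue it as follows.

- If $Q\subseteq C(x_i,x_j)$ and $Q\ne Q^*$, go forward to the next vertex of $T$.
- If $Q\subseteq C(x_j,x_i)$, go backward to the previous vertex of $T$.
- If $Q=Q^*$, go forward within $Q^*$ to $u_j$, which is possible by (1), and follow $P_j$ to $x_0$.

These paths form a fan from $x_i$ to $T-x_i$, proving (3).

Since $\gamma_I\ge\max_{i\in I}g_i$, the right side of (2) is at most $t(|I|-1)$. By (b), adding $x_0$ increases the overlap by at most $t$. This proves (c).

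*Equality.* Suppose $\omega(W)=t^2$. For $I=\{1,\dots,t\}$, the right side of (2) must equal $t(t-1)$. This forces $g_i=\gamma_I=t$ for every $i$. The gap immediately before $x_i$ contains label $i$, so these $t$ gaps are the only labelled ones. The gap immediately after $x_i$ is also labelled, so it ends at the next vertex of $W$ on $C$. Hence $T=W$.

By (3), $\varphi(x)=t$ for every $x\in T$, so any vertex of $T$ can play the role of $x_0$. Let $B$ be the set of vertices with at least two neighbours in $W$. By (b), each vertex of $W$ has at most $t$ neighbours in $B$. Thus
$$t^2=\sum_{y\in B}\bigl(|N(y)\cap W|-1\bigr)\le\min\{t(t+1)-|B|,\ t|B|\}.$$
So $|B|=t$, and $B$ is completely joined to $W$.

Any two vertices of $W$ are now the ends of a path with vertex set $W\cup B$. If two vertices of $W$ were connected in $G-B$, a shortest such connection would complete one of these paths to a cycle containing $T$. This proves (d). ∎

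## 3. Proof of Theorem 1

Apply Theorem 3 to a minimal non-cyclable subset of $X$. Since $t<n\le\delta$, part (b) gives a neighbour $y$ of $x_0$ with no other neighbour in $W$. As $d(y)\ge k$, we get $n\ge(t+1)+(k-1)$. Hence $k\le t\le\delta-k$. By (c),
$$m\ge|N(W)|\ge(t+1)\delta-t^2=(k+1)(\delta-k)+k+(t-k)(\delta-k-t).$$
The last term is nonnegative, which proves the bound.

Suppose equality holds. Then $N(W)=Y$, every vertex of $W$ has degree $\delta$, $\omega(W)=t^2$, and $t\in\{k,\delta-k\}$. Take $B$ from (d).

Every $x\in X$ has a neighbour outside $B$, so it lies in the same component of $G-B$ as some $w\in W$. The vertices of $Y$ in that component are exactly $N(w)\setminus B$. Hence $N(x)\subseteq N(w)$, and the degree condition gives $N(x)=N(w)$.

Thus $G=G_t(n_1,\dots,n_{t+1};\delta)$. Each $n_i\ge k$, because $G$ has minimum degree at least $k$. Then $\delta\ge n\ge k(t+1)>t+k$, so $t=k$. The converse was noted in the introduction. ∎

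## 4. Paths with prescribed ends

**Lemma 4.** *Let $u,v$ be distinct vertices of a graph $F$, and let $A\subseteq V(F)\setminus\{u,v\}$ be a nonempty independent set. Suppose every vertex of $A$ has degree at least $D$ and lies on a $u$–$v$ path. Suppose every $u$–$v$ path contains at most $j$ vertices of $A$, where $D\ge j+2$. Then*
$$|N(A)|\ge2+(D-2)\frac{|A|}{j}.$$

**Proof.** We use induction on $|V(F)|+|A|$. If $|A|\le j$, then $|N(A)|\ge D$ suffices. So assume $|A|>j$.

*Case 1: for some distinct $p,q$, a component $K$ of $F-\{p,q\}$ meets $A$, contains neither $u$ nor $v$, and satisfies $K\cup\{p,q\}\ne V(F)$.*

Put $A_1=A\cap K$, $A'=A\cap(K\cup\{p,q\})$ and $j_1=j-|A\cap\{p,q\}|$. A $u$–$v$ path through a vertex of $A_1$ enters $K$ from one of $p,q$ and leaves it by the other. So every vertex of $A_1$ lies on a $p$–$q$ path with interior in $K$. Every such path extends to a $u$–$v$ path, and so contains at most $j_1$ vertices of $A_1$.

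We claim that $|N(A_1)|\ge2+(D-2)|A'|/j$. If $|A_1|\le j_1$, then $|A'|\le j$ and this is clear. Otherwise apply induction in $F[K\cup\{p,q\}]$ and use $|A_1|/j_1\ge|A'|/j$.

If $A'=A$, we are done. If not, apply induction to $A\setminus A'$ in $F$. Its neighbourhood meets $N(A_1)$ only within $\{p,q\}$, so adding the two bounds and subtracting $2$ gives the result.

*Case 2: Case 1 does not hold.*

Taking $\{p,q\}=\{u,v\}$ shows that $F-\{u,v\}$ is connected. Choose a neighbour $w\ne v$ of $u$, in $A$ if possible.

Every $x\in A-w$ lies on a $w$–$v$ path in $F-u$. Otherwise some vertex $q\ne x$ meets all $x$–$\{w,v\}$ paths in $F-u$. Since $F-\{u,v\}$ is connected, $q\ne v$, and the pair $u,q$ puts us in Case 1.

If $w\notin A$, then $u$ has no neighbour in $A$. We finish by induction in $F-u$ with ends $w,v$.

If $w\in A$, then $j\ge2$, because $A-w$ is nonempty. Apply induction to $A-w$ in $F-u$, with ends $w,v$ and parameters $D-1$, $j-1$. Counting also $u\in N(A)$, we get
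$$|N(A)|\ge D+\frac{D-3}{j-1}(|A|-j)\ge D+\frac{D-2}{j}(|A|-j),$$
where the last step uses $D\ge j+2$. This is the required bound. ∎

## 5. Proof of Theorem 2

Fix $G$ as in the theorem and put $\rho=(\delta-2)/h$. We prove that
$$|N(A)|\ge2\delta-2+\rho(|A|-L)\qquad\text{for all }A\subseteq X\text{ with }|A|\ge L.\tag{4}$$
The case $A=X$ is the theorem. We will use
$$\delta-\rho i\ge L+1-2i\qquad\text{for real }0\le i\le h,\tag{5}$$
which is linear in $i$ and holds at $i=0$ and $i=h$.

### 5.1. Small sets

**Lemma 5.** *No $x\in X$ has a fan of size $L$ to a cycle $C$ such that each open arc between consecutive ends contains a vertex of $X$.*

**Proof.** Otherwise $C$ has length $2L$, and the ends of the fan are exactly its vertices in $Y$. Each path of the fan is a single edge, or two consecutive paths would give a longer cycle.

Since $\delta>L$, the vertex $x$ has a neighbour $y$ outside $C$. Take a path from $y$ to $C$ in $G-x$, first meeting $C$ at $c$. Choose $c'\in Y\cap V(C)$ at distance $1$ or $2$ from $c$ on $C$. The ear $c'xy\dots c$ has length at least $3$, so it gives a longer cycle. ∎

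A set of $L+1$ vertices of $X$ is not cyclable. Apply Theorem 3 to a minimal non-cyclable subset of it. By (a) and Lemma 5, $2\le t\le L-1\le\delta-2$. By (c), the set has at least $(t+1)\delta-t^2\ge3\delta-4$ neighbours.

Each of its $L$-subsets contains $t$ vertices of $W$, and so has at least $t(\delta+1-t)\ge2\delta-2$ neighbours. Since $n>L$, this proves (4) for $L\le|A|\le L+h$.

From now on let $A$ be a smallest counterexample to (4), and call its elements *terminals*. We have $|A|\ge L+h+1$. Minimality gives the following.

**(R)** *If $\varnothing\ne A'\subseteq A$ and at least $\rho|A'|$ vertices of $N(A)$ have no neighbour in $A\setminus A'$, then $|A'|>|A|-L\ge h+1$.*

Indeed, otherwise (4) would hold for $A\setminus A'$, and hence for $A$.

### 5.2. Pieces

Call a cycle *optimal* if it contains the maximum possible number $\ell$ of terminals. Thus $\ell\le L$.

Given an optimal cycle $C$, a *piece* is a connected vertex set $K$, disjoint from $C$ and containing a terminal, such that $G-K$ has $|N(K)|$ disjoint paths from $N(K)$ to $C$. We call these paths *links*. They may be trivial, and we stop each at its first vertex on $C$.

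Every component of $G-V(C)$ that contains a terminal is a piece. A piece is *minimal* if it contains no other piece.

**Lemma 6.** *Let $K$ be a piece, let $x\in A\cap K$, and let $u,v\in N(K)$ be distinct.*

*(a) If no $u$–$v$ path with interior in $K$ contains $x$, then there is a piece $K'\subsetneq K$ with $u,v\notin N(K')$.*

*(b) If $K$ is minimal and $r\in(K\cup N(K))\setminus\{x,u,v\}$, then $G[K\cup\{u,v,r\}]$ has a fan of size $3$ from $x$ to $\{u,v,r\}$.*

**Proof.** (a) Some vertex $q\ne x$ meets all $x$–$\{u,v\}$ paths in $G[K\cup\{u,v\}]$. Since $K$ is connected, $q\in K$. Let $K'$ be the component of $G[K]-q$ containing $x$. Then $N(K')\subseteq(N(K)\setminus\{u,v\})\cup\{q\}$. Link $q$ to $C$ by following the final part of an $x$–$u$ path through $K$, and then the link of $u$. The other vertices of $N(K')$ keep their links.

(b) By (a), $x$ lies on a $u$–$v$ path $P$ with interior in $K$. If the fan does not exist, a set $S\not\ni x$ of at most two vertices meets all $x$–$\{u,v,r\}$ paths in $G[K\cup\{u,v,r\}]$. This set consists of one vertex on each side of $x$ on $P$. As $K$ is connected, $S\ne\{u,v\}$, so $S$ meets $K$.

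The component $K'$ containing $x$ after deleting $S$ is therefore a proper subset of $K$, and $N(K')\subseteq(N(K)\setminus\{u,v\})\cup S$. Link $S$ to $C$ along $P$ and the links of $u$ and $v$. Then $K'$ is a piece, a contradiction. ∎

We use (b) through the following *insertion* observation. Suppose a $u$–$v$ path $Q$ contains $r$ in its interior and avoids $x$, and $x$ has a fan of size $3$ to $\{u,v,r\}$. Truncate the fan at $Q$. Two of its ends lie in the same one of the subpaths from $u$ to $r$ and from $r$ to $v$. Rerouting between them gives a $u$–$v$ path containing both $x$ and $r$.

Let $K$ be a minimal piece and $Z=N(K)$. Define
$$s=|Z|\ge2,\qquad a=|Z\cap A|,\qquad b=s-a,\qquad \nu=|A\cap K|,\qquad \pi=|N(A\cap K)\cap K|.$$
The vertices counted by $\pi$ have no neighbour outside $K\cup Z$.

For each pair of vertices of $Z$, take the maximum number of terminals of $K$ on a path joining them with interior in $K$. Let $j$ be the minimum of this number over all pairs. By Lemma 6(a), $1\le j\le\nu$. By Lemma 6 and insertion,
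$$j=1\quad\Longrightarrow\quad\nu=1.\tag{6}$$

Let $u_1,\dots,u_s$ be the ends of the links in cyclic order on $C$. Call the arcs $C(u_i,u_{i+1})$ the *arcs of $K$*. Join consecutive links through $K$, using at least $j$ terminals of $K$, to form an ear $P_i$ from $u_i$ to $u_{i+1}$.

Let $p_i$ be the number of terminals in the interior of $P_i$, and let $c_i$ be the number in $C(u_i,u_{i+1})$. Optimality gives $c_i\ge p_i\ge j$. Suppose the links contain $e$ terminals outside $C$ and $f$ terminals on $C$. Then $e+f\ge a$, and
$$L\ge\ell=\sum c_i+f\ge\sum p_i+f\ge sj+2e+f\ge sj+a+e.\tag{7}$$

We also have
$$\pi\ge\delta-b+\frac{\delta-s}{j}(\nu-j).\tag{8}$$
To prove this, take a pair $u,v\in Z$ attaining $j$, and let $\beta$ of these two vertices be non-terminals. In $G[K\cup\{u,v\}]$, the terminals of $K$ have degree at least $D=\delta-b+\beta$. By (7), $D-2\ge\delta-s\ge sj+1-s\ge j$. Lemma 4 gives them at least $D+(D-2)(\nu-j)/j$ neighbours there, and at most $\beta$ of these lie outside $K$.

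### 5.3. Only three types of minimal piece remain

In Claims 1–4, $K$ is any minimal piece of any optimal cycle $C$.

**Claim 1.** *If $j\ge2$, then $\pi<\rho(\nu+a)$.*

*Proof.* Let $x_1,x_2$ be the first terminals after $u_1,u_2$ on $C$. They lie in arcs of $K$, so they have no neighbours in $K$. Let $\Pi$ run forward from $x_1$ to $u_2$, along $P_1$ to $u_1$, and backward to $x_2$. This path contains at least $\ell+2$ terminals.

Every common neighbour $y$ of $x_1,x_2$ lies on $\Pi$, by optimality. It is not interior to $P_1$. Otherwise, for some $i\in\{1,2\}$, the part of $P_1$ from $u_i$ to $y$ would have an interior terminal, and together with $yx_i$ it could replace the terminal-free arc $C(u_i,x_i)$. So all common neighbours lie on the two segments of $\Pi$ contained in $C$.

Take two consecutive common neighbours on one segment. List the vertices of $N(A)$ from the first to the second, in their order on $\Pi$. Suppose every listed vertex is adjacent to $x_1$ or $x_2$. Then two consecutive entries $v,v'$ satisfy $vx_2,\,v'x_1\in E(G)$. At most one terminal lies between them. These two edges therefore turn $\Pi$ into a cycle with at least $\ell+1$ terminals, which is impossible.

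So if $x_1,x_2$ have $c$ common neighbours, at least $c-2$ vertices of $N(A)\cap V(C)$ are adjacent to neither. Hence
$$|N(A)\setminus K|\ge(2\delta-c)+(c-2)=2\delta-2.$$
If $\pi\ge\rho(\nu+a)$, then (R), applied to $A\cap(K\cup Z)$, gives $\nu+a>|A|-L$. Then $|N(A)|\ge2\delta-2+\pi$ implies (4), a contradiction. ∎

**Claim 2.** *If $j+a\ge h+1$, then $s\ge3$.*

*Proof.* Suppose $Z=\{u,v\}$. Since $2j+a\le L$ and $a\le2$, we have $j+a=h+1$ and $h-1\le j\le h$. Put $A^*=A\setminus(K\cup Z)$ and $j^*=L-j-a=h-1+\alpha$. Then $|A^*|\ge c_1\ge j$.

By 2-connectivity, every vertex of $A^*$ lies on a $u$–$v$ path in $G-K$. Such a path contains at most $j^*$ vertices of $A^*$, because it can be closed through $K$ using $j$ terminals of $K$. In particular $j^*\ge1$.

Apply Lemma 4 to $A\cap K$ in $G[K\cup Z]$, and to $A^*$ in $G-K$. The two neighbourhoods share at most two vertices, so
$$|N(A)|\ge2+(\delta-2)\left(\frac{\nu}{j}+\frac{|A^*|}{j^*}\right).$$
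Since $\nu\ge j$ and $j\le h$, we have $\nu/j\ge(\nu+h-j)/h$. Likewise $|A^*|/j^*\ge(|A^*|+h-j^*)/h$, since either $j^*=h$ or $j^*=h-1\le|A^*|$. Therefore $|N(A)|\ge2+\rho(|A|+2h-L)$, which is (4), a contradiction. ∎

**Claim 3.** *We have $\nu=j$, and $K$ is of one of the following types:*

- **Type I:** $j=1$, $a\le h-1$ and $2a+b=L$.
- **Type II:** $j=1$, $a=h\ge2$, $b\le1$ and $s\ge3$.
- **Type III:** $j=2$, $a=s=3$ and $L=9$.

*Proof.* First suppose $j+a\le h$. If $j\ge2$, we show that
$$\delta-b\ge\rho(j+a)\quad\text{and}\quad\delta-s\ge\rho j.$$
For $s=2$, both follow from $\delta-2=\rho h$. For $s\ge3$, (7) gives $L+1-2j\ge(s-2)j+a+1\ge s+a$, and both follow from (5). Together with (8), these inequalities contradict Claim 1.

So $j=1$, and $\nu=1$ by (6). By (R) and (8), $\delta-b<\rho(a+1)$. Now (5) gives $b>L-1-2a$, while (7) gives $2a+b\le L$. This is Type I.

Next suppose $j+a\ge h+1$. Then $s\ge3$ by Claim 2. From $sj+a\le L\le2(j+a)-1$ we get
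$$(s-2)j\le a-1\le s-1.$$
If $j=1$, then $\nu=1$ and $b\le1$. Also $a=h$ by (7), and $a\ge s-1\ge2$. This is Type II.

If $j\ge2$, then $j=2$ and $a=s=3$. Hence $L\ge9$ and $h\le4$, so $L=9$. Here (8) gives $\pi\ge(\delta-2)\nu/2=2\rho\nu$, so Claim 1 forces $\nu=2$. This is Type III. ∎

Call $K$ *loose* if it has Type II with $b=0$ and $L=2h+1$. In all other cases $sj+a=L$. Call an arc of $K$ *tight* if it contains exactly $j$ terminals. By (7), all arcs are tight unless $K$ is loose.

**Claim 4.** *$Z\subseteq V(C)$. That is, $K$ is a component of $G-V(C)$.*

*Proof.* If $K$ is not loose, then (7) gives $\ell=L$, $e=0$, $f=a$ and $c_i=p_i=j$. In particular, all vertices of $X$ on $C$ are terminals. A nontrivial link would end at a non-terminal $u_i$, which must lie in $Y$. The preceding vertex of the link would be a non-terminal in $X$. Replacing $C(u_i,u_{i+1})$ by $P_i$ would then give a cycle with more than $L$ vertices of $X$. So all links are trivial.

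Now suppose $K$ is loose and some $z\in Z$ lies outside $C$. All vertices of $Z$ are terminals, so (7) gives $e=1$, $f=h-1$ and $c_i=p_i$ for all $i$. The $h-1$ vertices of $Z-z$ lie on $C$ and are the only terminals among the $u_i$. Let $H$ be the component of $G-V(C)$ containing $K$, and let $x$ be the terminal of $K$.

No terminal in $C(u_i,u_{i+1})$ has a neighbour in $H$. Otherwise join it through $H$ to the interior of $P_i$. This gives an ear for each of the two subarcs into which it splits the arc, and optimality gives $c_i\ge p_i+1$. So the terminals of $C$ with a neighbour in $H$ are exactly those of $Z-z$.

As $s\ge3$, some arc of $K$ has both ends $w,w'$ in $Z-z$. This arc contains one terminal, so no $w$–$w'$ ear contains both $x$ and $z$. By Lemma 6(b) and insertion, no $w$–$w'$ path with interior in $H$ contains $z$.

Apply Lemma 6(a) to the piece $H$. It yields a minimal piece $K'\subsetneq H$ with $w\notin N(K')$. Since $K'$ is not a component of $G-V(C)$, what we have just proved shows that it is loose and that $N(K')$ contains $h-1$ terminals of $C$. These must lie in $Z\setminus\{z,w\}$, which has only $h-2$ elements. This is a contradiction. ∎

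We record three consequences.

1. For every optimal $C$, each component of $G-V(C)$ containing a terminal is a minimal piece.
2. Every minimal piece has a tight arc. For a loose piece this holds because its $h\ge3$ arcs contain at most $h+1$ terminals.
3. Every Type I piece has $a\ge1$. Otherwise $s=L$ and each arc is a single vertex. Each $P_i$ then has length $2$, so the terminal of $K$ is adjacent to every $u_i$, contrary to Lemma 5.

### 5.4. The final count

Choose an optimal cycle $C$ and a minimal piece $K$ with $\nu$ maximum and, subject to that, with $a$ maximum. Below, "component" means a component of $G-V(C)$ that contains a terminal.

**Claim 5.** *Let $K_1,K_2$ be distinct components, one of which is $K$. No terminal in a tight arc of $K_1$ has a neighbour in $K_2$. Consequently, if $K_1$ is not loose, then $A\cap N(K_2)\subseteq A\cap N(K_1)$.*

*Proof.* Otherwise replace that arc by its ear through $K_1$. The new cycle is optimal. The old arc and $K_2$ lie in a single component outside the new cycle. That component is a minimal piece with at least $|A\cap K_1|+|A\cap K_2|>\nu$ terminals, contrary to the choice of $K$. ∎

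**Suppose $K$ has Type I.** At least $h+1\ge2$ terminals lie outside $C$, so there is another component $K'$. By the choice of $K$, it also has Type I. By Claim 5, $N(K)$ and $N(K')$ contain the same $a$ terminals.

Let $A'$ consist of these $a$ terminals and the two terminals of $K\cup K'$. Then $|A'|=a+2\le h+1$. By (8), at least $2(\delta-b)$ vertices of $N(A)$ have no neighbour in $A\setminus A'$. Since $a\ge1$, (5) gives
$$\delta-\rho\,\frac{a+2}{2}\ge L-a-1\ge L-2a=b.$$
Thus $2(\delta-b)\ge\rho|A'|$, contradicting (R).

**Suppose $K$ has Type II or III.** We check, using (8), that every component $K'$ satisfies $\pi'\ge2\rho\nu'$, where primes denote the parameters of $K'$.

- If $K'$ has Type II, then $\pi'\ge\delta-1\ge2\rho$, since $h\ge2$.
- If $K'$ has Type III, then $\pi'\ge\delta\ge4\rho$, since $h=4$.
- If $K'$ has Type I, then Claim 5 gives $a\le a'\le h-1$. So $K$ has Type III, $h=4$ and $a'=b'=3$. Then $\pi'\ge\delta-3\ge(\delta-2)/2=2\rho$.

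Take a terminal $w$ in a tight arc of $K$. It has no neighbour in $K$, and by Claim 5 it has none in any other component. Counting $N(w)$ and the components separately gives
$$|N(A)|\ge\delta+2\rho(|A|-\ell)\ge\delta+\rho h+\rho(|A|-L)=2\delta-2+\rho(|A|-L).$$
So $A$ satisfies (4). This contradiction completes the proof of Theorem 2. ∎
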